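\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
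\DeclareMathOperator{\depth}{depth}

\title{A note on the depth of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that secant varieties of Veronese varieties and of Segre products are typically not arithmetically Cohen--Macaulay, which disproves conjectures of Geramita and of Oeding. For three-factor Segre products with one large factor we decide the question for every secant order $r \ge 5$, apart from one family. We also show that, as one factor grows, the depth can have slope at most $3$ while the dimension has slope $r$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $r$. The $r$th secant variety $\sigma_r(X)$ of a projective variety $X$ is the closure of the union of the linear spaces spanned by $r$ points of $X$. When $X$ is a Segre product of projective spaces, $\sigma_r(X)$ consists of the tensors of border rank at most $r$; when $X$ is the Veronese variety $v_d(\bP^m)$, it is the analogous variety of forms of degree $d$. For matrices and for quadratic forms these varieties are determinantal, and hence \emph{arithmetically Cohen--Macaulay} (aCM); this means that their homogeneous coordinate rings are Cohen--Macaulay. Geramita \cite[p.~55]{Ge} conjectured that all secant varieties of Veronese varieties are aCM, and Oeding \cite[Conjecture~1.1]{Oe} conjectured the same for Segre products.

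Geramita's conjecture holds if $d=2$, $m=1$, or $r \le 2$ \cite{Ka}. Choi, Lacini, Park, and Sheridan \cite[Theorem~A]{CLPS} proved it when $m \le 2$ or $r \le 3$, provided $d$ is large compared to $r$ and $m$. For three-factor Segre products, Landsberg and Weyman \cite{LW} proved Oeding's conjecture when $r \le 3$ or one factor is $\bP^1$, and Oeding \cite{Oe} added $\sigma_4(\bP^2 \times \bP^2 \times \bP^n)$. On the negative side, B\"urgisser and Ikenmeyer \cite{BI} showed that $\sigma_r((\bP^{r-1})^3)$ is not projectively normal for $r \ge 5$, and Furukawa and Han \cite{FH} found singular points coming from forms with more than one decomposition. Neither result excludes the aCM property. Lee \cite{Lee} showed that the smoothable component of the Hilbert scheme of nine points in $\bC^8$ is not Cohen--Macaulay. Through the dictionary of \cite{BL} between algebras and tensors, this points to a counterexample to Oeding's conjecture with $r=9$, although we have not seen one recorded.

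In this paper, we show that both conjectures are false, for a reason unrelated to the singularities of Hilbert schemes, and that failure is the typical behavior.
\begin{itemize}
\item Let $3 \le a \le b$ and $n>r \ge 5$, with $(a,b,r) \ne (3,4,6)$. Then $\sigma_r(\bP^{a-1} \times \bP^{b-1} \times \bP^{n-1})$ is aCM if and only if $r>(a-1)(b-1)$, in which case it is determinantal (Corollary~\ref{cor:class}). Theorem~\ref{thm:segre} covers more factors. Our smallest counterexample is $\sigma_5(\bP^2 \times \bP^3 \times \bP^4)$.
\item If $r \ge 5$ and $a,b \ge r$, then the depth of this variety is at most $3n+O(1)$, while its dimension is $rn+O(1)$ (Theorem~\ref{thm:slope}). For $r \ge 6$ and large $n$, even the normalization is not Cohen--Macaulay (Theorem~\ref{thm:normal}).
\item Geramita's conjecture fails in every degree $d \ge 3$. For any fixed $m \ge 2$, the proportion of the proper secant varieties of $v_d(\bP^m)$ that are aCM tends to zero as $d \to \infty$ (Theorem~\ref{thm:veronese}).
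\end{itemize}
We do not decide the case $r=4$, nor Segre products in which every vector space has dimension less than $r$.

Our set-up for Segre products parallels that of Sam and Snowden \cite{SS}, which rests on \cite{SS2}: let one vector space grow, regard the resulting rings as a single twisted commutative algebra, and analyze it one rank at a time using Grassmannians. They use this to prove that depth is eventually linear; their theorem applies here, and we show that the slope drops. Our main tools are Hartshorne's connectedness theorem \cite{Ha} and two standard devices from the study of identifiability (see \cite{CC}): curves produce pairs of decompositions, and tangent hyperplanes locate the points of a decomposition.

\section{Set-up}

The ground field is $\bC$, and varieties are reduced and irreducible. Neighborhoods, germs, and limits refer to the classical topology. We write $\bP(U)$ for the space of lines in $U$, and often use the same symbol for a vector and the line it spans. A noetherian ring $R$ satisfies {\bf Serre's condition $(S_j)$} if $\depth R_{\fp} \ge \min(j, \dim R_{\fp})$ for all primes $\fp$. Cohen--Macaulay rings satisfy $(S_j)$ for all $j$.

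Let $U$ be a finite dimensional vector space, and let $A=\Sym(\bV \otimes U^*)$ be the free {\bf twisted commutative algebra (tca)} on $U^*$, as in \cite[\S 2]{SS}. Its value $A(\bC^n)$ is the coordinate ring of $\Hom(\bC^n,U)$. Given a closed subvariety $Y$ of the Grassmannian $\Gr(r,U)$ of $r$-dimensional subspaces, put
\[
\Xi_n = \{ (S,T) \in Y \times \Hom(\bC^n,U) \mid \im(T) \subseteq S \}.
\]
This is a vector bundle on $Y$. The projection $\pi \colon \Xi_n \to \Hom(\bC^n,U)$ is proper, and we denote its image by $\Sigma_n$. The fiber of $\pi$ over a map with image $W$ is
\[
Y_W = \{ S \in Y \mid W \subseteq S \}.
\]
The coordinate rings of the $\Sigma_n$ are the values $B(\bC^n)$ of a quotient tca $B$ of $A$; its spectrum is the one labeled by $(r,Y)$ in \cite[\S 5]{SS}. Let $\depth_B(n)$ be the depth of the graded ring $B(\bC^n)$. By \cite[Theorem~4.1]{SS}, $\depth_B$ agrees with a linear function for $n \gg 0$. By the Auslander--Buchsbaum formula, $\depth_B(n)$ is at most the depth of the local ring at any closed point of $\Sigma_n$.

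Let $X \subseteq \bP(U)$ be a non-degenerate variety of positive dimension and of codimension $e$. For $r \le \dim U$, let $Y_r(X) \subseteq \Gr(r,U)$ be the closure of the set of subspaces spanned by $r$ independent points of $X$. If $Y=Y_r(X)$ then $\Sigma_n$ is the affine cone over $\sigma_r(X \times \bP^{n-1})$, since both are the closure of the set of sums $\sum_{i=1}^r x_i \otimes w_i$ with independent $x_i \in X$. We need two standard lemmas.

\begin{lemma} \label{lem:gp}
Let $X$ be as above.
\begin{enumerate}[\indent \rm (a)]
\item A general subspace of dimension $e+1$ meets $X$ transversally in $\deg(X)$ points, any $e+1$ of which are independent. Hence the span of $j \le e$ general points of $X$ meets $X$ in the reduced scheme formed by those points.
\item Suppose that $X$ is smooth and $X \cap \bP(S_0)$ is the reduced scheme $\{x_1, \ldots, x_j\}$. Then there are holomorphic maps $S \mapsto x_i(S) \in X$, defined near $S_0$ in the Grassmannian, such that $x_i(S_0)=x_i$ and the set $X \cap \bP(S)$ is contained in $\{x_1(S), \ldots, x_j(S)\}$.
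\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the general position theorem \cite[Ch.~III, \S 1]{ACGH}, applied to a general curve section of $X$. For (b), choose $\dim X$ linear forms that vanish on $S$, vary holomorphically with $S$, and give local coordinates on $X$ at $x_i$ when $S=S_0$. Let $x_i(S)$ be their unique common zero near $x_i$. Since $X$ is compact, every point of $X \cap \bP(S)$ is near some $x_i$.
\end{proof}

In particular, $\dim Y_r(X)=r \dim X$ if $r \le e$, while $Y_r(X)=\Gr(r,U)$ if $r>e$.

\begin{lemma} \label{lem:hart}
Suppose that the germ of a variety $\Sigma$ at a point $p$ is the union of two proper analytic subgerms whose intersection has dimension at most $k<\dim \Sigma$. Then $\depth \cO_{\Sigma,p} \le k+1$. If $k \le \dim \Sigma-2$ then $\Sigma$ fails $(S_2)$ at $p$.
\end{lemma}

\begin{proof}
The analytic local ring $R$ is reduced and equidimensional. It has the same depth as $\cO_{\Sigma,p}$, and it satisfies $(S_2)$ if $\cO_{\Sigma,p}$ does. We may assume that both subgerms are unions of irreducible components. Let $\fp$ be a minimal prime of their intersection. The punctured spectrum of $R_{\fp}$ is disconnected, so $\depth R_{\fp} \le 1$ by \cite[Proposition~2.1]{Ha}. Now use $\depth R \le \depth R_{\fp}+\dim R/\fp$ and $\dim R_{\fp} \ge \dim \Sigma-k$.
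\end{proof}

\section{The key technical result}

Suppose $n \ge r$, and let $\Sigma_n^{\circ} \subseteq \Sigma_n$ be the locus of maps of rank exactly $r$. Then $\pi$ is an isomorphism over $\Sigma_n^{\circ}$, with inverse $T \mapsto (\im(T), T)$, and so $\dim \Sigma_n=rn+\dim Y$. The complement of $\Sigma_n^{\circ}$ has codimension at least $n-r+1$ in both $\Xi_n$ and $\Sigma_n$. Thus the lower ranks move into high codimension as $n$ grows, and $\Sigma_n$ can have large depth only if the fibers of $\pi$ are simple. We now make this precise. A tilde denotes normalization, and $\wt{Y}_W$ is the inverse image of $Y_W$ in $\wt{Y}$.

\begin{theorem} \label{thm:key}
Let $n \ge r$, and let $W$ be a subspace of $U$.
\begin{enumerate}[\indent \rm (a)]
\item If $Y$ fails $(S_2)$ then so does $\Sigma_n$.
\item Suppose that $Y_W$ is the disjoint union of non-empty closed sets $Y'$ and $Y''$, and let $t$ be the maximum of $\dim(S' \cap S'')$ over $S' \in Y'$ and $S'' \in Y''$. Then
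\[
\depth_B(n) \le t(n+\dim U-t)+1.
\]
Moreover, $\Sigma_n$ fails $(S_2)$ if $n>r$.
\item If $\rH^1(\wt{Y}_W, \bQ) \ne 0$ and $n \ge r+2$ then $\wt{\Sigma}_n$ fails $(S_3)$.
\end{enumerate}
\end{theorem}

\begin{example} \label{ex:det}
If $Y=\Gr(r,U)$ then each non-empty $Y_W$ is a Grassmannian, so the theorem gives no obstruction. Indeed, $\Sigma_n$ is the variety of maps of rank at most $r$, which is Cohen--Macaulay \cite{HE}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
(a) The map $\Sigma_n^{\circ} \to Y$ is smooth and surjective.

(b) Note that $t<r$. By semicontinuity and compactness, there are neighborhoods $N'$ of $Y'$ and $N''$ of $Y''$ in $Y$ such that $\dim(S' \cap S'') \le t$ on $N' \times N''$; in particular, they are disjoint. Choose $T \in \Sigma_n$ with image $W$. Since $\pi$ is proper, $T$ has a neighborhood $\Omega$ in $\Sigma_n$ such that $\pi^{-1}(\Omega)$ lies over $N' \sqcup N''$, and thus splits into two open and closed pieces. Their images are closed analytic subsets of $\Omega$ that cover $\Omega$. Each contains maps of rank $r$ arbitrarily close to $T$, while their intersection consists of maps of rank at most $t$. This intersection therefore has dimension at most $t(n+\dim U-t)$, and codimension at least $n-r+1$ in $\Sigma_n$. Apply Lemma~\ref{lem:hart}.

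(c) The variety $\wt{\Xi}_n$ is a vector bundle on $\wt{Y}$. The induced map $\rho \colon \wt{\Xi}_n \to \wt{\Sigma}_n$ is proper, satisfies $\rho_*\cO=\cO$, and is an isomorphism over the rank $r$ locus $O \subseteq \wt{\Sigma}_n$. The complement of $O$ has codimension at least $3$ on both sides. Suppose that the affine variety $\wt{\Sigma}_n$ satisfies $(S_3)$. Then its local cohomology along the complement of $O$ vanishes in degree $2$, so $\rH^1(O,\cO)=0$. Since $\wt{\Xi}_n$ is normal, the restriction $\rH^1(\wt{\Xi}_n,\cO) \to \rH^1(O,\cO)$ is injective. Hence $\rR^1\rho_*\cO=0$.

Now pass to analytic spaces. As $\rho_*\cO=\cO$, the exponential map $\rho_*\cO \to \rho_*\cO^{\times}$ is surjective, and so $\rR^1\rho_*\bZ$ injects into $\rR^1\rho_*\cO=0$. By proper base change, every fiber of $\rho$ has vanishing first Betti number. But $\wt{Y}_W$ is a finite disjoint union of such fibers, a contradiction.
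\end{proof}

\begin{remark}
Let $\cQ$ be the dual of the tautological subbundle on $Y$. The cohomology of $\cO_{\Xi_n}$ is the value on $\bC^n$ of $\rR\Gamma(Y, \Sym(\bV \otimes \cQ))$, a complex of the kind used in \cite[Lemma~3.3]{SS} to represent the rank $r$ part of a module. Parts (b) and (c) detect a discrepancy between this complex and $B$ (or between their normalized versions) in degrees $0$ and $1$. The discrepancy is supported in lower rank, which is why it lowers the depth.
\end{remark}

\section{Segre products}

In this section $U=V_1 \otimes \cdots \otimes V_k$, with $k \ge 2$ and $\dim V_i \ge 2$. We let $X \subset \bP(U)$ be the Segre product, $e$ its codimension, and $Y=Y_r(X)$. We assume that $X$ is not of the form $\bP^1 \times \bP^m$. We write $\tau_x \subset U$ for the affine tangent space to $X$ at $x$.

\begin{theorem} \label{thm:segre}
The coordinate ring of $\sigma_r(X \times \bP^{n-1})$ fails $(S_2)$ in the following cases:
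\begin{enumerate}[\indent \rm (a)]
\item $5 \le r<e$ and $n \ge r$;
\item $r=e$, $n>r$, and $X=\bP^{a-1} \times \bP^{b-1}$ with $ab \ge 15$.
\end{enumerate}
\end{theorem}

\begin{example}
Take $X=\bP^2 \times \bP^3$ and $r=n=5$. A general $5$-dimensional space of $3 \times 3$ matrices contains six matrices of rank one, up to scaling, and any five of them span it. The corresponding $3 \times 3 \times 5$ tensor thus has six decompositions. Viewed as a $3 \times 4 \times 5$ tensor, it lies on six branches of $\Sigma_5$, each of dimension $50$. Six nearby rank one matrices $u_i \otimes v_i$ of size $3 \times 4$ can be dependent only if the $v_i$ lie in a hyperplane. So the branches meet only along tensors that come from a $3 \times 3 \times 5$ subspace, and these form a variety of dimension $48$.
\end{example}

\begin{corollary} \label{cor:class}
Let $2 \le a \le b$ and $n>r \ge 5$, with $(a,b,r) \ne (3,4,6)$. Then $\sigma_r(\bP^{a-1} \times \bP^{b-1} \times \bP^{n-1})$ is aCM if and only if $a=2$ or $r>(a-1)(b-1)$.
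\end{corollary}

\begin{proof}
The case $a=2$ is proved in \cite{LW}. If $r>e=(a-1)(b-1)$ then the variety is as in Example~\ref{ex:det}, or is the whole space. Theorem~\ref{thm:segre} covers the other cases.
\end{proof}

We prove part (a) by finding a point of $Y$ at which several branches meet in codimension at least two. This requires two lemmas.

\begin{lemma} \label{lem:proj}
Let $\Lambda \subset U$ be a subspace. Suppose that for some $i$ and some proper subspace $V_i' \subset V_i$ we have
\[
\Lambda \subseteq V_1 \otimes \cdots \otimes V_i' \otimes \cdots \otimes V_k, \qquad \dim(X \cap \bP(\Lambda)) < \dim X-\dim \bP(V_i).
\]
Let $S$ be the span of $\Lambda$ and $j \le e-\dim \Lambda$ general points of $X$. Then $\dim S=\dim \Lambda+j$, and the set $X \cap \bP(S)$ consists of $X \cap \bP(\Lambda)$ and these $j$ points. If the scheme $X \cap \bP(\Lambda)$ is finite and reduced then so is $X \cap \bP(S)$.
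\end{lemma}

\begin{proof}
We first show that projection from $\Lambda$ is birational on $X$. Write a general point of $X$ as $x' \otimes v$ with $v \in V_i$, and suppose that $x' \otimes v+M$ lies on $X$ for some $M \in \Lambda$. Reducing modulo $V_i'$ shows that it has the form $x' \otimes v_1$, so $M=x' \otimes (v_1-v)$. By the dimension hypothesis, no point of $X \cap \bP(\Lambda)$ involves the general vector $x'$. Thus $M=0$, as required.

The projection is therefore a birational morphism from the blow-up of $X$ along $X \cap \bP(\Lambda)$ to a variety $X' \subseteq \bP(U/\Lambda)$ of codimension $e-\dim \Lambda$. By Lemma~\ref{lem:gp}(a), $\bP(S/\Lambda)$ meets $X'$ in a reduced scheme of $j$ general points. The morphism is an isomorphism over these points, and they avoid the image of the exceptional divisor. This describes $X \cap \bP(S)$ away from $\bP(\Lambda)$. If $x \in X \cap \bP(\Lambda)$, then every vector in $\tau_x \setminus \Lambda$ projects into the image of the exceptional divisor. Hence $\tau_x \cap S=\tau_x \cap \Lambda$, which gives the last statement.
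\end{proof}

\begin{lemma} \label{lem:codim}
Let $\Delta \subset X^r$ be the set of independent $r$-tuples whose span contains a further point of $X$. If $r<e$ then $\Delta$ has codimension at least two.
\end{lemma}

\begin{proof}
If not, the constructible set $\Delta$ contains a dense open subset of an irreducible hypersurface $D$. The equation of $D$ involves some factor of $X^r$, say the factor $\bP(V_h)$ in the last copy of $X$. Let $\ell \subset X$ be a general line in the direction of $\bP(V_h)$, and let $x_1, \ldots, x_{r-1}$ be general points of $X$. The curve $\{(x_1, \ldots, x_{r-1})\} \times \ell$ meets $D$ and avoids any given subset of codimension two, so it meets $\Delta$.

Lemma~\ref{lem:proj} applies to the span of $\ell$, with any $i \ne h$, because $X$ is not $\bP^1 \times \bP^m$. Since $r-1 \le e-2$, it shows that the span of $\ell$ and the $x_j$ has dimension $r+1$ and meets $X$ only in $\ell$ and the $x_j$. So for every $x \in \ell$, the span of $x_1, \ldots, x_{r-1}, x$ contains no further point of $X$. This is a contradiction.
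\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segre}(a)]
Passing to subspaces of the $V_i$, we find a Segre product $X_0 \subseteq X$ isomorphic to $\bP^2 \times \bP^2$ or $(\bP^1)^3$. It is the scheme-theoretic intersection of $X$ with its span, in which it has degree $6$ and codimension $4$. As $e>4$, we have $X_0 \ne X$. A general $5$-dimensional subspace $\Lambda$ of the span of $X_0$ meets $X$ in six reduced points $x_1, \ldots, x_6$, any five of which are independent. Let $S_0$ be the span of $\Lambda$ and general points $x_7, \ldots, x_{r+1}$ of $X$. By Lemma~\ref{lem:proj}, $\dim S_0=r$ and $X \cap \bP(S_0)$ is the reduced scheme $\{x_1, \ldots, x_{r+1}\}$.

Take maps $x_i(S)$ as in Lemma~\ref{lem:gp}(b), and let $Y^j$ be the analytic germ at $S_0$ defined by the conditions $x_i(S) \in \bP(S)$ for $i \ne j$. A general member of $Y$ contains $r$ points of $X$, so the germ of $Y$ lies in $\bigcup_j Y^j$. For $j \le 6$, the $x_i$ with $i \ne j$ form a basis of $S_0$. Taking spans then identifies a germ of $X^r$ with $Y^j$, so $Y^j$ is a branch of $Y$. Thus the germ of $Y$ is the union of $Y^1$ and $\bigcup_{j>1} (Y^j \cap Y)$, and both pieces have full dimension. A subspace lying in both pieces contains all $r+1$ points $x_i(S)$, so it corresponds to a point of $\Delta$. By Lemmas~\ref{lem:codim} and~\ref{lem:hart}, $Y$ fails $(S_2)$. Now apply Theorem~\ref{thm:key}(a).
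\end{proof}

For part (b) we use the lower ranks instead. Let $X=\bP^{a-1} \times \bP^{b-1}$ and $r=e$, and let $S$ be the span of general points $x_1, \ldots, x_e$ of $X$. By Lemma~\ref{lem:gp}, $Y$ is smooth at $S$, and its tangent space consists of the maps $S \to U/S$ that send each $x_i$ into $(\tau_{x_i}+S)/S$. The space $U/S$ has dimension $a+b-1$, and $(\tau_{x_i}+S)/S$ is a hyperplane in it. Let $H_i \in S^{\perp}$ be an equation of this hyperplane. If $W$ is a hyperplane in $S$ then a map killing $W$ is determined by one vector of $U/S$, and so
\begin{equation} \label{eq:tangent}
T_S(Y_W) \cong \{ \epsilon \in U/S \mid H_i(\epsilon)=0 \text{ for all $i$ with $x_i \notin W$} \}.
\end{equation}

\begin{lemma} \label{lem:span}
If $a,b \ge 3$ and $ab \ge 15$ then any $a+b-1$ of the $H_i$ form a basis of $S^{\perp}$.
\end{lemma}

\begin{proof}
Note that $e>a+b-1$. By symmetry and the irreducibility of $X^e$, it suffices to show that the $H_i$ span $S^{\perp}$. By \eqref{eq:tangent} and generic smoothness, this holds if $\Xi_{e-1} \to \Sigma_{e-1}$ is generically finite. For $(a,b)=(3,5)$ and $(4,4)$, this follows from the fact that a general $3 \times 5 \times 7$ tensor of rank $8$, and a general $4 \times 4 \times 8$ tensor of rank $9$, have unique decompositions \cite[Theorem~1.1]{COV1}. As $a$ and $b$ play the same role, it remains to pass from $(a,b)$ to $(a,b+1)$.

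Write $\bC^{b+1}=\bC^b \oplus \bC f$. Keep the general points $x_i=u_i \otimes v_i$ of $\bC^a \otimes \bC^b$, with their span $S$ and their forms $H_i$. Choose a general linear form $\alpha_0$ on $\bC^a$ with $\alpha_0(u_1)=0$, a general basis $u_1', \ldots, u'_{a-1}$ of its kernel, and general vectors $v_j' \in \bC^b$. Adjoin the $a-1$ points $u_j' \otimes (v_j'+f)$, and let $S_+$ be the span of all $(a-1)b$ points, which are independent. The elements of $S_+^{\perp}$ are the bilinear forms
\[
H+\alpha \otimes f^*, \qquad H \in S^{\perp}, \quad \alpha(u_j')=-H(u_j',v_j') \text{ for all $j$}.
\]
Such a form vanishes on the tangent space at $x_i$ if and only if $H \in \bC H_i$ and $\alpha(u_i)=0$.

For $i>1$ we have $\alpha_0(u_i) \ne 0$, so the solutions form a line mapping onto $\bC H_i$. For $i=1$, write $u_1=\sum t_j u_j'$. A solution with $H=H_1$ would force $\sum t_j H_1(u_j',v_j')=0$. This is impossible, since $t_1 \ne 0$ and $u_1'$ is a general vector of $\bC^a$. So the solutions for $i=1$ are the multiples of $\alpha_0 \otimes f^*$. These $e$ lines span $S_+^{\perp}$, because $H_2, \ldots, H_e$ span $S^{\perp}$ by induction. Each solution space has the least possible dimension, so it varies continuously with the points. Hence the lines still span when the points are general.
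\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segre}(b)]
A general subspace of dimension $e+1$ meets $X$ in a set $\Gamma$ of $\binom{a+b-2}{a-1}$ points. Our hypotheses imply that this number is at least $ab=e+(a+b-1)$. We can therefore choose subsets $Z, Z' \subset \Gamma$ of size $e$ with $\lvert Z \setminus Z' \rvert=a+b-1$. Let $S$ and $S'$ be their spans, and put $W=S \cap S'$. By Lemma~\ref{lem:gp}(a), $W$ is a hyperplane in $S$ containing no point of $Z \setminus Z'$. The points of $Z$ are general in $X$, so \eqref{eq:tangent} and Lemma~\ref{lem:span} show that $S$ is an isolated point of $Y_W$. Since $Y_W$ also contains $S'$, it is disconnected, and Theorem~\ref{thm:key}(b) applies.
\end{proof}

\section{Depth and normalization}

We now let $U=\bC^a \otimes \bC^b$ and $Y=Y_r(\bP^{a-1} \times \bP^{b-1})$. Thus $B(\bC^n)$ is the coordinate ring of $\sigma_r(\bP^{a-1} \times \bP^{b-1} \times \bP^{n-1})$. In both theorems below $r \le (a-1)(b-1)$, so this ring has dimension $r(n+a+b-2)$ for $n \ge r$.

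\begin{theorem} \label{thm:slope}
If $r \ge 5$, $a \ge r-2$, and $b \ge r$, then $\depth_B(n) \le 3n+3ab-8$ for all $n \ge r$. In particular, $\depth_B$ is eventually linear with slope at most $3$.
\end{theorem}

\begin{theorem} \label{thm:normal}
If $r \ge 6$, $a \ge r-3$, and $b \ge r$, then the normalization of $B(\bC^n)$ fails $(S_3)$ for all $n \ge r+2$.
\end{theorem}

Both proofs use the following consequence of the semicontinuity of matrix rank.
\begin{itemize}
\item[($*$)] Suppose that the tensors $\sum_{i=1}^r x_i^{\nu} \otimes w_i^{\nu}$ in $E \otimes \bC^b$ converge to $T$, and that the image $P$ of $T \colon (\bC^b)^* \to E$ has dimension at least $r$. Then $\dim P=r$, and for large $\nu$ the $x_i^{\nu}$ form a basis of a subspace of $E$ that converges to $P$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
We use Gale duality. Choose $r+1 \ge 6$ distinct points $p_0, \ldots, p_r$ of $\bP^2$ that do not lie on a conic. Evaluation at representatives of the $p_i$ embeds the space $L$ of linear forms in $\bC^{r+1}$. Let $u_i \in L^*$ be the $i$th evaluation. Let $v_i \ne 0$ be the image of the $i$th basis vector in $\bC^{r+1}/L$, which we regard as a subspace of $\bC^a$. Put $x_i=u_i \otimes v_i$. Then $\sum c_i x_i$ is the map $L \to \bC^{r+1}/L$ given by coordinatewise multiplication by $c$. In particular, $\sum x_i=0$.

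We claim that this is the only relation among the $x_i$, and that their span $P$ meets the Segre variety of rank one maps in the reduced scheme $\{x_0, \ldots, x_r\}$. Let $\phi=\sum c_i x_i$. If $\phi$ has rank at most one, choose independent $f_1,f_2$ in its kernel. If $\phi$ is tangent to the Segre variety at $x_i$, then it maps $\ker(u_i)$ into $\bC v_i$, and we let $f_1,f_2$ be a basis of $\ker(u_i)$. Let $p$ be the common zero of $f_1$ and $f_2$. In either case there are $g_1,g_2 \in L$ with $c_l f_j(p_l)=g_j(p_l)$ whenever $p_l \ne p$. The quadric $f_1g_2-f_2g_1$ vanishes at every $p_l$, so it is zero. Hence $g_j=\lambda f_j$ for a scalar $\lambda$, and $c_l=\lambda$ whenever $p_l \ne p$. Thus $\phi$ is zero or is a multiple of the $x_l$ with $p_l=p$. If $\phi=0$ we may take $p$ different from all $p_l$, so $c$ is constant. This proves the claim.

Let $w_1, \ldots, w_r \in \bC^b$ be independent, and put $w_0=0$. For each $j$ we have
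\[
T := \sum_{i=0}^r x_i \otimes w_i = \sum_{i \ne j} u_i \otimes v_i \otimes (w_i-w_j).
\]
Let $W$ be the image of $T \colon L \to U$, and let $S_j \in Y_W$ be the span of the vectors $v_i \otimes (w_i-w_j)$ with $i \ne j$.

We show that $Y_W=\{S_0, \ldots, S_r\}$. Any $S \in Y_W$ is a limit of subspaces $S^{\nu}$ with bases $v_i^{\nu} \otimes w_i^{\nu}$, and $T$ is a limit of maps $L \to S^{\nu}$, say $\sum_i u_i^{\nu} \otimes v_i^{\nu} \otimes w_i^{\nu}$. By ($*$), the $r$ vectors $u_i^{\nu} \otimes v_i^{\nu}$ form a basis of a subspace converging to $P$. By the claim and Lemma~\ref{lem:gp}(b), they converge in projective space to $r$ distinct points among the $x_i$, after passing to a subsequence. Say that $x_j$ is the point omitted. Reindexing and rescaling, we may assume $u_i^{\nu} \to u_i$ and $v_i^{\nu} \to v_i$ for $i \ne j$. As these $x_i$ are independent, it follows that $w_i^{\nu} \to w_i-w_j$. Thus $S=S_j$.

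Finally, let $j \ne 0$. The vector $\sum_{i \ne j} c_i v_i \otimes (w_i-w_j)$ belongs to $S_0$ only if $\sum_{i \ne j} c_i v_i \in \bC v_j$, that is, only if $c$ extends to an element of $L$. So $\dim(S_0 \cap S_j) \le 3$. Theorem~\ref{thm:key}(b), with $Y'=\{S_0\}$, now gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $C$ be an elliptic curve, let $\cL_1$ and $\cL_2$ be non-isomorphic line bundles of degrees $3$ and $r-3$, and put $\cM=\cL_1 \otimes \cL_2$. By \cite[Theorem~1]{EKS}, the dual of multiplication embeds the $r$-dimensional space $P=\rH^0(\cM)^*$ in $\rH^0(\cL_1)^* \otimes \rH^0(\cL_2)^*$, and the rank one locus of $\bP(P)$ is the curve $C$, embedded by $\cM$. Regard $\rH^0(\cL_2)^*$ and $\rH^0(\cM)$ as subspaces of $\bC^a$ and $\bC^b$. Then $\cL_2$ embeds $C$ in $\bP^{a-1}$, and multiplication identifies $\rH^0(\cL_1)$ with a subspace $W$ of $U$. For any subspace $S \subseteq U$, let $P_S$ be the image of the natural map $(\bC^b)^* \to S^* \otimes \bC^a$. We have $P_W=P$.

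Let $G \subset Y \times \Sym^r(\bP^{a-1})$ be the closure of the set of pairs $(S, \sum [v_i])$, where $S$ has basis $v_1 \otimes w_1, \ldots, v_r \otimes w_r$. By Lemma~\ref{lem:gp}(a), $G \to Y$ is birational. Suppose that $(S,\xi) \in G$ and $S \in Y_W$. Restriction to $W$ maps $P_S$ onto $P$. Write $(S,\xi)$ as a limit of pairs of the above form, and apply ($*$) to the inclusions of these subspaces in $U$. We find that $P_S \to P$ is an isomorphism, and that each point of $\xi$ is the second factor of a point of the rank one locus $R \subset \bP(P_S)$. The isomorphism carries $R$ into $C$, so $\xi$ is supported on $C$.

We claim that $R$ is finite. Otherwise $R=C$, and so $R$ spans $P_S$. The first factor then gives a map $C \to \bP(S^*)$ under which $\cO(1)$ pulls back to $\cM \otimes \cL_2^{-1}=\cL_1$. Its image spans a subspace $F \subset S^*$ of dimension at most $3<r$, and $P_S \subseteq F \otimes \bC^a$. But then a non-zero vector of $S$ annihilated by $F$ would be zero in $U$, which is absurd.

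Thus $G \to Y$ has finite fibers over $Y_W$, and so it is finite and birational over a Zariski neighborhood of $Y_W$. Over this neighborhood, $\wt{Y}$ maps onto $G$. Giving $\wt{Y}_W$ its reduced structure, we obtain a morphism $\wt{Y}_W \to \Sym^r(C)$. It is surjective. Indeed, $r$ general points $u_i \otimes v_i$ of $C$ form a basis of $P$, so the multiplication tensor has the form $\sum u_i \otimes v_i \otimes w_i$ with independent $w_i$, and the span of the $v_i \otimes w_i$ belongs to $Y_W$.

Hence $\wt{Y}_W$ surjects onto the elliptic curve $J=\Pic^r(C)$. Choose a smooth projective curve $D$ mapping to $\wt{Y}_W$ and onto $J$. The injection $\rH^1(J,\bQ) \to \rH^1(D,\bQ)$ factors through $\rH^1(\wt{Y}_W,\bQ)$, which is therefore non-zero. Apply Theorem~\ref{thm:key}(c).
\end{proof}

\section{Veronese varieties}

Let $V=\bC^{m+1}$, and let $\Sigma \subseteq \Sym^d(V)$ be the affine cone over $\sigma_r(v_d(\bP^m))$. The first part of the next theorem is the counterpart of Theorem~\ref{thm:key}(b), with $V$ as the growing space. The second part shows that the same phenomenon occurs when $V$ is fixed.

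\begin{theorem} \label{thm:veronese}
The variety $\Sigma$ fails $(S_2)$ in the following cases:
\begin{enumerate}[\indent \rm (a)]
\item $m \ge r$, and either $d=3$ and $r \ge 9$, or $d \ge 4$ and $r \ge 2d$;
\item $m \ge 2$, $d \ge 13$, and $2d-2 \le r \le \frac{1}{m+1} \binom{m+d-8}{m}$.
\end{enumerate}
\end{theorem}

\begin{example}
The varieties $\sigma_8(v_4(\bP^8))$ and $\sigma_9(v_3(\bP^9))$ are not aCM. Neither is $\sigma_{44}(v_{23}(\bP^2))$, although the Hilbert scheme of points of $\bP^2$ is smooth. For $d \ge 5$, the proper secant varieties are those with $r<\frac{1}{m+1}\binom{m+d}{m}$ \cite{AH}. So for fixed $m \ge 2$, the proportion of them covered by (b) tends to $1$ as $d \to \infty$.
\end{example}

A {\bf configuration} is a tuple $q=(\ell_1, \ldots, \ell_r) \in V^r$ representing $r$ distinct points of $\bP^m$; we write $Z(q)$ for this set of points. Define $s \colon V^r \to \Sigma$ by $s(q)=\sum \ell_i^d$. The image of the differential of $s$ at $q$ is $\tau_q=\sum \ell_i^{d-1}V$, and its annihilator is the space $\rH^0(\cI_Z^2(d))$ of forms singular along $Z=Z(q)$. Thus $s$ is an immersion at $q$ if and only if $\rH^1(\cI_Z^2(d))=0$. We use three facts.
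\begin{enumerate}[\indent (i)]
\item If $k \ge 5$ and $Z$ consists of at most $\frac{1}{m+1}\binom{m+k}{m}$ general points, then $\rH^1(\cI_Z^2(k))=0$ \cite{AH}.
\item If $d \ge 3$ and $r<\frac{1}{m+1}\binom{m+d}{m}$, then for general $q$ the set $Z(q)$ is determined by $s(q)$, apart from the defective cases of \cite{AH} and the cases $(d,m,r)=(6,2,9)$, $(4,3,8)$, $(3,5,9)$. In these three cases there are exactly two such sets \cite[Theorem~1.1]{COV2}. None of the exceptions has $m \ge r$ or $d \ge 13$.
\item If $Z$ is finite and $\rH^1(\cI_Z^2(k))=0$, then $\cI_Z^2(k+1)$ is globally generated, by Castelnuovo--Mumford regularity. It follows that being singular at any given point outside $Z$ imposes $m+1$ independent conditions on $\rH^0(\cI_Z^2(k+2))$.
\end{enumerate}

\begin{lemma} \label{lem:two}
In both cases of Theorem~\ref{thm:veronese}, there are configurations $p$ and $p'$ such that $s(p)=s(p')$, $Z(p) \ne Z(p')$, and $s$ is an immersion at $p$.
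\end{lemma}

\begin{proof}
We first treat the smallest allowed value $r_0$ of $r$. Suppose $d \ge 4$. Let $C \subset \bP^m$ be a smooth elliptic quartic in a $\bP^3$ in case (a), and a smooth plane quartic in case (b). Then $C$ is a complete intersection of forms $f_i$, and $\omega_C=\cO_C(\kappa)$ with $\kappa=0$ or $1$ respectively. We have $r_0=2(d-\kappa)$, and Riemann--Roch gives $h^0(\cO_C(d-\deg f_i)) \ge r_0$ for all $i$.

Let $Z$ be a general set of $r_0$ points of $C$. The line bundle $\cO_C(d-\kappa)(-Z)$ has degree $r_0$, which is at least twice the genus. It is thus the class of a reduced divisor $Z'$ disjoint from $Z$, and $\cO_C(d)(-Z-Z')=\omega_C$. We have $\rH^1(\omega_C) \ne 0$, but $\rH^1(\omega_C(z))=0$ for all $z \in C$, and $\rH^1(\cO_C(d))=0$. So the $d$th powers of the points of $Z \cup Z'$ satisfy a linear relation with no zero coefficient. After rescaling, this relation reads $s(p)=s(p')$ with $Z(p)=Z$ and $Z(p')=Z'$.

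As $Z$ is general, it is not linearly equivalent to $Z'$, so $\cO_C(d)(-2Z)=\omega_C(Z'-Z)$ has no first cohomology. Thus forms of degree $d$ take arbitrary values and arbitrary derivatives along $C$ at the points of $Z$. The forms $\sum g_if_i$ vanish on $C$, and they have arbitrary normal derivatives at $Z$, since $Z$ imposes independent conditions on each $g_i$. Hence $\rH^1(\cI_Z^2(d))=0$.

If $d=3$, take $p \in (\bC^6)^9$ general, and let $p'$ be the second decomposition provided by (ii). By generic smoothness, $s$ restricted to $(\bC^6)^9$ is an immersion at $p$. It is an immersion on $V^9$ as well, because the $\ell_i^2$ are independent.

For larger $r$, we append the same $r-r_0$ vectors to $p$ and $p'$. In case (a), we use vectors $y_j$ that are independent modulo the span of $p$. Since $d \ge 3$, the spaces $y_j^{d-1}V$ and $\tau_p$ are then independent, as one sees from the monomials involved. In case (b), we use a general set $Z''$ of points. Let $f$ be a quartic vanishing on $C$ but at no point of $Z''$. By (i), the multiples of $f^2$ of degree $d$ have arbitrary values and first derivatives at $Z''$. They are singular along $Z$, so $s$ is again an immersion.
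\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:veronese}]
Take $p$ and $p'$ as in Lemma~\ref{lem:two}. The map $s$ identifies a small neighborhood of $p$ with a branch $\beta$ of $\Sigma$ at $s(p)$. Let $\beta'$ be the union of the other branches. It is non-empty: otherwise every $q'$ near $p'$ would satisfy $s(q')=s(q)$ for some $q$ near $p$, contrary to (ii). By Lemma~\ref{lem:hart}, it suffices to show that $\beta \cap \beta'$ has codimension at least two in $\beta$.

(a) The linearly independent tuples form one $\GL(V)$-orbit in $V^r$. Its image is a dense orbit in $\Sigma$, so it consists of smooth points and misses $\beta \cap \beta'$. The dependent tuples have codimension $m+2-r \ge 2$.

(b) We first show that the sets $Z$ of $r$ distinct points with $\rH^1(\cI_Z^2(d-2)) \ne 0$ have codimension at least two. An irreducible hypersurface in $(\bP^m)^r$ dominates $(\bP^m)^{r-1}$ under one of the projections. Unless it is a diagonal, its general point thus has the form $Z=Z_1 \sqcup \{z\}$ with $Z_1$ general. By (i) we have $\rH^1(\cI_{Z_1}^2(d-4))=0$, and then (iii) gives $\rH^1(\cI_Z^2(d-2))=0$.

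Now suppose that $\beta \cap \beta'$ contains a hypersurface $D$ of $\beta$. Let $s(q)$ be a general point of $D$, with $q=(\ell_1, \ldots, \ell_r)$ near $p$, and put $Z=Z(q)$. By the previous paragraph, $\rH^1(\cI_Z^2(d-2))=0$. Choose configurations $q^{\nu}$ such that the points $s(q^{\nu})$ lie on $\beta'$, converge to $s(q)$, and are smooth points of $\Sigma$ with tangent spaces $\tau_{q^{\nu}}$. In particular, they do not lie on $\beta$. Passing to a subsequence, we may assume that the $\tau_{q^{\nu}}$ converge to a space $\tau'$, and that the points of $Z(q^{\nu})$ converge, as do the lines joining them. Whitney's condition~(a) holds at a general point of $D$ \cite[\S 19]{Wh}, so $\tau'$ contains the tangent space of $D$. Therefore $\Lambda=(\tau_q+\tau')^{\perp}$ has codimension at most one in $\rH^0(\cI_Z^2(d))$.

Every $H \in \Lambda$ is a limit of forms singular along $Z(q^{\nu})$. So $H$ is singular at each limit $z$ of points of $Z(q^{\nu})$. If $z \notin Z$, this imposes $m+1$ conditions on $\rH^0(\cI_Z^2(d))$ by (iii), which is impossible. If two points of $Z(q^{\nu})$ tend to the same $z \in Z$, then the Hessian of $H$ at $z$ annihilates the limiting direction. As $\cI_Z^2(d)$ is globally generated, this imposes $m \ge 2$ conditions, which is also impossible. Thus the points of $Z(q^{\nu})$ converge bijectively to those of $Z$. Since the $\ell_i^d$ are independent and $s(q^{\nu}) \to s(q)$, we can reorder the entries of $q^{\nu}$ and multiply them by roots of unity so that $q^{\nu} \to q$. But then $s(q^{\nu}) \in \beta$ for large $\nu$, a contradiction.
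\end{proof}

\end{document}
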